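\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Fractional $p$-Laplacian with coercive gradients]
{A short proof of Lipschitz regularity for the fractional $p$-Laplacian
with coercive gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas, Sen and Topp proved that viscosity solutions of
\[
(-\Delta_p)^s u+H(x,\nabla u)=f,
\]
with $f$ Lipschitz and $H$ coercive of order $m>1$, are locally Lipschitz
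if $sp>p-2$ or $p<m+1$. We give a short, self-contained proof, which doubles
the variables only once and uses no earlier regularity estimate. The proof
works for all $s\in(0,1)$ and $p,m>1$, and for every H\"older continuous $f$.
The same tools give brief proofs of the estimate for subsolutions and of the
Liouville theorem of these authors.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the interior Lipschitz
estimate of Biswas, Sen and Topp \cite{BST} for the equation
\begin{equation}\label{main}
(-\Delta_p)^s u+H(x,\nabla u)=f\quad\text{in }B_2\subset\Rn .
\end{equation}
Here $n\geq2$, $p>1$, $s\in(0,1)$, $f\in C(\bar B_2)$ and
\[
(-\Delta_p)^s u(x)={\rm PV}\int_{\Rn}J\big(u(x)-u(x+z)\big)K(z)\dd z,
\qquad J(t)=|t|^{p-2}t,\quad K(z)=|z|^{-n-sp}.
\]
The hypotheses on $H\in C(\Rn\times\Rn)$ are those of \cite{BST}, and involve
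an exponent $m>0$.
\begin{itemize}
\item[(H1)] For every $R>0$ there is a constant $C_{R}$ such that, whenever
$x,y\in B_R$, $\xi\in\Rn$ and $|\zeta|\leq R$,
\[
|H(x,\xi+\zeta)-H(y,\xi)|\leq C_{R}\big[|x-y|(1+|\xi|^m)
+|\zeta|(1+|\xi|^{m-1}+|\zeta|^{m-1})\big].
\]
\item[(H2)] $H(x,\xi)\geq\theta|\xi|^m-\theta_1$ on $\Rn\times\Rn$, for some
$\theta,\theta_1>0$.
\end{itemize}
The notion of viscosity (sub)solution is recalled in Section~\ref{s-sub}. We
measure the size of $u$ by
\[
A=\sup_{B_2}|u|+\Big(2^{sp}\int_{|z|\geq2}|u(z)|^{p-1}K(z)\dd z\Big)^{\frac1{p-1}} .
\]
Thus $A<\infty$ means that $u$ is bounded in $B_2$ and belongs to the tail space
$L^{p-1}_{sp}(\Rn)$. In the proofs we may assume $A>0$.

We begin with what coercivity alone gives for subsolutions.

\begin{thm}\label{T-sub}
Assume {\rm(H2)} with $m>sp$, and let $u$ be a viscosity subsolution of
\eqref{main} with $A<\infty$. Put $\gamma=1$ if $sp<p-1$, let $\gamma\in(0,1)$ be
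arbitrary if $sp=p-1$, and put $\gamma=\frac{m-sp}{m-p+1}$ if $sp>p-1$. Then
$\|u\|_{C^{0,\gamma}(\bar B_1)}$ is bounded in terms of
$A,n,s,p,m,\gamma,\theta,\theta_1$ and $\|f\|_{L^\infty(B_2)}$.
\end{thm}

The main result is the following. Its proof does not use Theorem~\ref{T-sub}.
We write $C^{0,0}$ for the space of continuous functions with the supremum norm.

\begin{thm}\label{T-main}
Let $s\in(0,1)$ and $p,m\in(1,\infty)$, and assume {\rm(H1)--(H2)}. Let
$f\in C^{0,\beta}(\bar B_2)$, where either $\beta\in(0,1]$, or $\beta=0$ and
$sp>p-1$. Then every viscosity solution $u\in C(\bar B_2)\cap L^{p-1}_{sp}(\Rn)$ of
\eqref{main} satisfies
\[
\|u\|_{C^{0,1}(\bar B_1)}\leq C,
\]
with $C$ depending only on $A,n,s,p,H,\beta$ and $\|f\|_{C^{0,\beta}(\bar B_2)}$.
\end{thm}

The two assertions of \cite[Theorem~1.2]{BST} are the cases $\beta=1$, $sp>p-2$
and $\beta=0$, $sp>p-1$ of Theorem~\ref{T-main}, and Theorem~\ref{T-sub} contains
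\cite[Theorem~1.1]{BST}. The table compares the conclusions for Lipschitz $f$.
The H\"older estimate in its last row is proved in \cite[Theorem~1.3]{BST}
without (H2); we do not treat non-coercive Hamiltonians.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
& \textbf{Parameters} & \textbf{In \cite{BST}} & \textbf{Here}\\
\hline
Solution & $sp>p-2$ or $m>p-1$ & Lipschitz & Lipschitz\\
\hline
Subsolution & $sp<m\leq p-1$ & $C^{0,\gamma}$, $\gamma<1$ & Lipschitz\\
\hline
Solution & $1<m\leq sp\leq p-2$ & $C^{0,\gamma}$, $\gamma<\frac{sp-m+1}{p-m-1}$ & Lipschitz\\
\hline
\end{tabular}
\end{center}
\medskip

H\"older estimates for subsolutions of coercive equations were found by Capuzzo
Dolcetta, Leoni and Porretta \cite{CDLP} in the second order case, and by Barles,
Koike, Ley and Topp \cite{BKLT} for linear nonlocal operators. For linear nonlocal
operators, Lipschitz estimates for solutions are proved in \cite{BLT17} by the weak
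Bernstein method of \cite{Bar91}. They are proved in \cite{BT24,CLLT} by inserting
a H\"older estimate into the Ishii--Lions method \cite{IL90}, whose nonlocal form
is due to \cite{BCI11,BCCI12}.

Biswas and Topp \cite{BT25} adapted the Ishii--Lions method to the fractional
$p$-Laplacian, and Biswas and Sen \cite{BS25} refined it. The proof in \cite{BST}
starts from four integral estimates of these two papers. It raises the H\"older
exponent by several iterations, and then passes to a logarithmic profile on
shrinking cones, in four ranges of parameters. For $H=0$ and $sp=p-1$, Xiao
\cite{Xiao} recently replaced the shrinking cones by a reflection argument on a
cone of fixed aperture. The error terms there are still controlled by the H\"older
estimates of \cite{BT25}.

Our estimates also give a short proof of the Liouville theorem
\cite[Theorem~1.4]{BST}; for $p=2$ see \cite{BQT25}.

\begin{thm}\label{T-liou}
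Let $p,m\in(1,\infty)$, and let $H=H(\xi)$ satisfy {\rm(H1)--(H2)}. If $u$ is a
bounded viscosity solution of $(-\Delta_p)^su+H(\nabla u)=0$ in $\Rn$, then $u$ is
constant.
\end{thm}

Let us describe how the proof of Theorem~\ref{T-main} differs from the earlier
ones. As usual, we study a positive maximum $(\xbar,\ybar)$ of
$u(x)-u(y)-L\omega(|x-y|)-\psi(y)$. Put $h=\xbar-\ybar$.
\begin{itemize}
\item[(a)] \emph{No iteration.} Maximality bounds the increments of $u$ from above
at $\xbar$ and from below at $\ybar$. A displacement contributes with the wrong
sign only if the first increment exceeds the second, and then both are bounded on
both sides. So no previous regularity of $u$ is needed.
\item[(b)] \emph{No cones.} Two consecutive increments of step $h$ add up to one
increment of step $2h$. The positive term therefore comes directly from
$\omega(2|h|)<2\omega(|h|)$.
\item[(c)] \emph{No cases in $m$.} By (H2), the subsolution inequality at $\xbar$
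bounds $|\nabla u|^m$ by the nonlocal term. This makes the difference of the two
Hamiltonians a lower order error, for every $m$.
\item[(d)] \emph{No threshold $sp>p-2$.} It suffices to reach either the exponent
$1$ or an exponent slightly above $\frac{sp}{p-1}$. In the second case the
nonlocal term is bounded, and (H2) bounds the gradient.
\end{itemize}
Several ingredients have precedents. Item (b) is a pointwise version of the refined
basic coupling of Luo and Wang \cite{LW19}, in which a jump either cancels or
doubles the distance between two processes. Item (c) is in the spirit of the weak
Bernstein method, and the last step of (d) is the classical argument for coercive
first order equations. One-sided bounds on increments are used for the positive
term in \cite{Xiao}, and Lemma~\ref{L-J}(ii) below is a variant of
\cite[Lemma~2.2]{Xiao}. From \cite{BT25,BS25} we take the splitting at a small
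power of $|h|$, the control of $\nabla\psi$ by a power of $\psi$, and the change of
variables in the tail. Everything we use is proved below.

Section~\ref{s-sub} contains the viscosity inequalities, two lemmas on test
functions and the proof of Theorem~\ref{T-sub}. Theorem~\ref{T-main} is proved in
Section~\ref{s-main}, and Theorem~\ref{T-liou} in Section~\ref{s-liou}. The letters
$c,C$ stand for positive constants that depend only on the quantities allowed in
the statement being proved.

\section{Viscosity solutions and proof of Theorem~\ref{T-sub}}\label{s-sub}

Viscosity sub- and supersolutions are defined as in \cite{KKL19} and
\cite[Definition~2.1]{BST}. They are upper and lower semicontinuous, respectively,
and a solution is both a subsolution and a supersolution. We need only the part of
the definition that concerns test functions with nonzero gradient. Let
$B_\delta(x)$ lie in the domain of the equation, and let
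$\varphi\in C^2(B_\delta(x))$ with $\nabla\varphi(x)\neq0$. We say that $\varphi$
\emph{touches $u$ from above (below) in $B_\delta(x)$} if $u-\varphi$ attains its
maximum (minimum) over this ball at $x$. If $u$ is a subsolution and $\varphi$
touches it from above, then
\begin{equation}\label{visc}
H(x,\nabla\varphi(x))-f(x)\leq\cI_\delta\varphi(x)
+\int_{|z|\geq\delta}J\big(u(x+z)-u(x)\big)K(z)\dd z,
\end{equation}
where
\[
\cI_\delta\varphi(x)={\rm PV}\int_{|z|<\delta}J\big(\varphi(x+z)-\varphi(x)\big)K(z)\dd z .
\]
The reverse inequality holds for a supersolution touched from below. We also note
that, by the definition of $A$,
\begin{equation}\label{tail}
\int_{\Rn}\frac{|u(w)-u(x)|^{p-1}}{(1+|w|)^{n+sp}}\dd w\leq CA^{p-1}
\quad\text{for }x\in B_2 .
\end{equation}

The first lemma is standard; see \cite[Lemmas~3.5 and~3.6]{KKL19}.

\begin{lem}\label{L-ball}
Let $0<\delta\leq d$ and $\xi=\nabla\varphi(x)\neq0$, and suppose that
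$|D^2\varphi|\leq|\xi|/d$ in $B_\delta(x)$. Then
\[
|\cI_\delta\varphi(x)|\leq C(n,s,p)\,|\xi|^{p-1}d^{-1}\delta^{p-sp}.
\]
\end{lem}

\begin{proof}
Let $e=\xi/|\xi|$ and consider the odd function
\[
F(\lambda)=\int_{\Sn}J(e\cdot v+\lambda)\dd v
=(p-1)\int_0^\lambda\!\int_{\Sn}|e\cdot v+t|^{p-2}\dd v\dd t .
\]
The inner integral is bounded for $|t|\leq\frac12$, because $p-2>-1$ and the
distribution of $e\cdot v$ has a bounded density on $[-\frac34,\frac34]$. Hence
$F(\lambda)\leq C\lambda$ on $[0,\frac12]$. For $0<t<\delta$, Taylor's formula
places $\varphi(x+tv)-\varphi(x)$ between the two numbers
$t|\xi|(e\cdot v\pm\frac{t}{2d})$. Since $J$ is increasing,
\[
\Big|\int_{\Sn}J\big(\varphi(x+tv)-\varphi(x)\big)\dd v\Big|
\leq(t|\xi|)^{p-1}F\Big(\frac t{2d}\Big)\leq C|\xi|^{p-1}d^{-1}t^p .
\]
Multiply by $t^{-1-sp}$ and integrate over $(0,\delta)$.
\end{proof}

The second lemma is the only place where coercivity is used.

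\begin{lem}\label{L-coer}
Assume {\rm(H2)}, and let $u$ be a subsolution of \eqref{main} with $A<\infty$.
Let $x\in B_{7/4}$, $L>0$ and $\gamma\in(0,1]$ be such that
\[
u(x+z)-u(x)\leq L|z|^\gamma\quad\text{for }|z|\leq\tfrac14 .
\]
Let $\varphi$ touch $u$ from above in $B_\delta(x)$, where $\delta\leq\frac14$, and
put $\xi=\nabla\varphi(x)\neq0$.
\begin{itemize}
\item[(i)] If $|D^2\varphi|\leq|\xi|/\delta$ in $B_\delta(x)$, then
\[
|\xi|^m\leq C\Big(1+|\xi|^{p-1}\delta^{p-1-sp}
+L^{p-1}\int_\delta^1t^{\gamma(p-1)-sp-1}\dd t\Big).
\]
\item[(ii)] If $\gamma(p-1)>sp$, then $|\xi|^m\leq C(1+L^{p-1})$.
\end{itemize}
Here $C$ depends only on $A,n,s,p,\gamma,\theta,\theta_1$ and $\|f\|_{L^\infty(B_2)}$.
\end{lem}

\begin{proof}
For (i), bound the left side of \eqref{visc} from below by (H2). On the right side,
use Lemma~\ref{L-ball} with $d=\delta$, the hypothesis on $u$ for
$\delta\leq|z|\leq\frac14$, and \eqref{tail} for $|z|>\frac14$. For (ii), note that
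(i) applies for all sufficiently small $\delta$. Since $p-1\geq\gamma(p-1)>sp$, we
may let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sub}]
Fix $y\in\bar B_1$ and $L\geq1+4A$, and suppose that $u(x)-u(y)-L|x-y|^\gamma$ is
positive for some $x\in B_2$. It suffices to show that $L\leq C$. This function of
$x$ is nonpositive for $|x-y|\geq\frac12$, so it attains its maximum over $B_2$ at
a point $\xbar$ with $0<r:=|\xbar-y|<\frac12$. Then
$u(\xbar+z)-u(\xbar)\leq L|z|^\gamma$ for $|z|\leq\frac14$, and $L|\cdot-\,y|^\gamma$
touches $u$ from above at $\xbar$ with $|\xi|=\gamma Lr^{\gamma-1}$.

If $sp\geq p-1$, then $m(\gamma-1)\leq\gamma(p-1)-sp<0$. Lemma~\ref{L-coer}(i) with
$\delta=cr$ gives $L^mr^{m(\gamma-1)}\leq CL^{p-1}r^{\gamma(p-1)-sp}$, and so
$L^{m-p+1}\leq C$. If $sp<p-1$, choose $\lambda\in(0,1)$ with $sp<\lambda(p-1)<m$.
Since $u(\xbar+z)-u(\xbar)\leq\min\{L|z|,2A\}\leq CL^\lambda|z|^\lambda$,
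Lemma~\ref{L-coer}(ii) gives $L^m\leq CL^{\lambda(p-1)}$. In both cases $L\leq C$.
\end{proof}

\section{Proof of Theorem~\ref{T-main}}\label{s-main}

\subsection{General strategy}
The hypotheses of Theorem~\ref{T-main} are in force throughout this section. Set
\[
q=\min\{1,p-1\},\qquad \mu=\frac{s}{n+p+2},\qquad \nu=\frac{\mu q}{4},
\]
and, for $\alpha>0$,
\[
\gamma=\min\Big\{1,\frac{sp+\alpha}{p-1}\Big\},\qquad
\tau=\gamma(p-1)-sp=\min\{p-1-sp,\ \alpha\}.
\]
Since $\beta>0$ or $sp>p-1$, we can fix $\alpha\in(0,\nu/2]$ so small that
\begin{equation}\label{alpha}
\alpha p<\min\{\nu,\ \nu(p-sp),\ \beta-\tau\}.
\end{equation}
Note that $\gamma\geq s$, so $\alpha<\mu<\gamma/2$, and that $-1<\tau\leq\nu/2$.
The theorem will follow in a few lines from the next estimate.

\begin{prop}\label{P-main}
There is a constant $L$, depending only on the quantities listed in
Theorem~\ref{T-main}, such that $u(x)-u(x_0)\leq L|x-x_0|^\gamma$ for all
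$x\in\bar B_2$ and $x_0\in\bar B_{3/2}$.
\end{prop}

We use the profile $\omega(t)=t^\gamma(1-t^\alpha/8)$ on $[0,4]$. Since
$t^\alpha\leq2$ and $\alpha\leq\gamma$, it satisfies
\begin{equation}\label{omega}
\tfrac12t^\gamma\leq\omega(t)\leq t^\gamma,\qquad
\tfrac\gamma2t^{\gamma-1}\leq\omega'(t)\leq\gamma t^{\gamma-1},\qquad
|\omega''(t)|\leq Ct^{\gamma-2}.
\end{equation}
In particular $|\omega(t)-\omega(t')|\leq|t-t'|^\gamma$. As $2^\gamma\leq2$, we also
have
\begin{equation}\label{subadd}
2\omega(t)-\omega(2t)\geq\tfrac14(2^\alpha-1)t^{\gamma+\alpha}
\geq c\,t^\alpha\omega(t)\quad\text{for }0\leq t\leq2 .
\end{equation}
Fix $x_0\in\bar B_{3/2}$ and define
\[
\Phi(x,y)=u(x)-u(y)-L\omega(|x-y|)-\psi(y),\qquad \psi(y)=128A|y-x_0|^2 .
\]
If $\Phi\leq0$ on $\bar B_2\times\bar B_2$, we obtain Proposition~\ref{P-main} by
taking $y=x_0$. So suppose that $\Phi$ has a maximum $M>0$ on this set, attained at
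$(\xbar,\ybar)$. We shall reach a contradiction for large $L$. All constants below,
and all lower bounds imposed on $L$, depend only on the quantities listed in
Theorem~\ref{T-main}.

Put $h=\xbar-\ybar$ and $r=|h|$. Then $r>0$, and we define $\Lambda$ by
\begin{equation}\label{Lambda}
\Lambda r^\gamma=u(\xbar)-u(\ybar)=M+L\omega(r)+\psi(\ybar).
\end{equation}
This quantity is at most $2A$. Hence $\Lambda\geq L/2$, $r^\gamma\leq4A/L$ and
$|\ybar-x_0|\leq\frac18$. In particular $r\to0$ as $L\to\infty$. We use two radii,
and a unit in which all terms will be measured:
\[
\delta=r^{1+\nu},\qquad \rho=r^\mu,\qquad E=\Lambda^{p-1}r^\tau .
\]
For large $L$ we have $\Lambda\geq1$, $\xbar,\ybar\in B_{7/4}$, $\delta<r/2$ and
$5r<\rho<\frac18$. Since $-2\leq\tau-\nu\leq-\nu/2$,
\begin{equation}\label{radial}
\int_\delta^1t^{\tau-1}\dd t\leq\int_\delta^\infty t^{\tau-\nu-1}\dd t
\leq C\delta^{\tau-\nu}\leq Cr^{\tau-3\nu}.
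\end{equation}

Denote the increments of $u$ at the two points by
\[
a(z)=u(\xbar+z)-u(\xbar),\qquad b(z)=u(\ybar+z)-u(\ybar),
\]
and let $G=J(b)-J(a)$. Compare $\Phi(\xbar,\ybar)$ with the values of $\Phi$ at
$(\xbar+z,\ybar)$, $(\xbar,\ybar+z)$ and $(\xbar+z,\ybar+z)$. For $|z|\leq\frac14$
and large $L$ this gives
\begin{equation}\label{incr}
a(z)\leq L|z|^\gamma,\qquad b(z)\geq-2L|z|^\gamma,\qquad
a(z)-b(z)\leq\psi(\ybar+z)-\psi(\ybar).
\end{equation}
The error caused by $\psi$ is governed by $P=\sup_{B_\rho(\ybar)}|\nabla\psi|$. We
have $P\leq64A\leq L$ for large $L$. Moreover $\psi(\ybar)\leq\Lambda r^\gamma
\leq\Lambda^2\rho^2$ by \eqref{Lambda}. Using also $L\leq2\Lambda$ and $q\leq p-1$,
we get
\begin{equation}\label{loc}
P\leq C\big(\psi(\ybar)^{1/2}+\rho\big)\leq C\Lambda\rho,\qquad
L^{p-1}(P/L)^q\leq C\Lambda^{p-1}\rho^q=C\Lambda^{p-1}r^{4\nu}.
\end{equation}

The function $\varphi_1(x)=L\omega(|x-\ybar|)$ touches $u$ from above in
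$B_\delta(\xbar)$, and $\varphi_2(y)=-L\omega(|\xbar-y|)-\psi(y)$ touches $u$ from
below in $B_\delta(\ybar)$. Their gradients at the centres are
$\xi=L\omega'(r)h/r$ and $\xi-\nabla\psi(\ybar)$. By \eqref{omega}, for large $L$
both have length comparable to $Lr^{\gamma-1}$, and both Hessians are bounded by
$CLr^{\gamma-2}$ in these balls. So Lemma~\ref{L-ball} applies with
$d=cr\geq\delta$, and
\begin{equation}\label{inner}
|\cI_\delta\varphi_1(\xbar)|+|\cI_\delta\varphi_2(\ybar)|
\leq C(Lr^{\gamma-1})^{p-1}r^{-1}\delta^{p-sp}\leq CEr^{\nu(p-sp)}.
\end{equation}
Write $K=K_1+K_2$, where $K_2(z)=\min\{1,(2|z|/\rho-1)_+\}K(z)$. Thus $K_1=K$ in
$B_{\rho/2}$ and $K_1=0$ outside $B_\rho$. Subtracting the two viscosity
inequalities, we find
\begin{equation}\label{master}
I_1+I_2\leq\cI_\delta\varphi_1(\xbar)-\cI_\delta\varphi_2(\ybar)+\cH+f(\xbar)-f(\ybar),
\end{equation}
where
\[
I_j=\int_{|z|\geq\delta}G(z)K_j(z)\dd z,\qquad
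\cH=H\big(\ybar,\xi-\nabla\psi(\ybar)\big)-H(\xbar,\xi).
\]

\subsection{The key estimates}
We start with an inequality for real numbers. Note that each of $a$ and $b$ is
assumed to be bounded on one side only.

\begin{lem}\label{L-J}
Let $T>0$, $a\leq T$ and $b\geq-T$. There are $c,C>0$, depending only on $p$, such
that:
\begin{itemize}
\item[(i)] if $a-b\leq\kappa T$ with $\kappa>0$, then $J(b)-J(a)\geq-C\kappa^qT^{p-1}$;
\item[(ii)] if $b-a\geq\kappa T$ with $0<\kappa\leq1$, then
$J(b)-J(a)\geq c\kappa^pT^{p-1}$.
\end{itemize}
\end{lem}

\begin{proof}
By homogeneity, let $T=1$. In (i) we may assume $b<a$. Then $a,b\in[-1,1]$, and $J$
is $q$-H\"older on this interval. In (ii), $[a,b]$ meets $[-1,1]$, so it contains an
interval of length $\kappa$ lying in $[-2,2]$. On at least half of that interval
$|t|\geq\kappa/4$, and there $J'(t)=(p-1)|t|^{p-1}/|t|\geq c\kappa^{p-1}$.
\end{proof}

\begin{lem}[Estimate of $I_1$]\label{L-near}
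For large $L$ we have $I_1\geq cEr^{\alpha p}-CEr^\nu$.
\end{lem}

\begin{proof}
We estimate the negative and positive parts $G_-$ and $G_+$ separately. For
$\delta\leq|z|\leq\rho$, \eqref{incr} gives $a(z)-b(z)\leq P|z|$, and
Lemma~\ref{L-J}(i) applies with $T=2L|z|^\gamma$ and $\kappa=P/L$. By \eqref{radial}
and \eqref{loc},
\[
\int_{|z|\geq\delta}G_-K_1\dd z\leq CL^{p-1}(P/L)^q\int_\delta^1t^{\tau-1}\dd t
\leq CEr^\nu .
\]

Now let $z\in B_{r/2}(h)$. Since $\xbar=\ybar+h$, the following sum telescopes. We
then use $\Phi(\ybar+z+2h,\ybar+z)\leq M$ and \eqref{Lambda}:
\begin{equation}\label{twostep}
\begin{split}
(b-a)(z)+(b-a)(z+h)&=2\big[u(\xbar)-u(\ybar)\big]-\big[u(\ybar+z+2h)-u(\ybar+z)\big]\\
&\geq M+\psi(\ybar)+L\big[2\omega(r)-\omega(2r)\big]-\big[\psi(\ybar+z)-\psi(\ybar)\big].
\end{split}
\end{equation}
By \eqref{subadd} and \eqref{Lambda}, the first three terms on the last line add up
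to at least $c\Lambda r^{\gamma+\alpha}$. By \eqref{loc}, the last bracket is at most
$2Pr\leq C\Lambda r^{\gamma+\mu}$. As $\mu>\alpha$, for large $L$ we conclude that
\[
b-a\geq c\Lambda r^{\gamma+\alpha}\quad\text{at one of the points $z$ and $z+h$}.
\]
Both points lie in the annulus $\{r/2\leq|\cdot|\leq5r/2\}$. There
$K_1=K\geq cr^{-n-sp}$, and $a,-b\leq10\Lambda r^\gamma$ by \eqref{incr}.
Lemma~\ref{L-J}(ii), with $T=10\Lambda r^\gamma$ and $\kappa=cr^\alpha$, gives
\[
G_+(z)+G_+(z+h)\geq cr^{\alpha p}(\Lambda r^\gamma)^{p-1}.
\]
Integrating over $z\in B_{r/2}(h)$, we obtain
$\int_{|z|\geq\delta}G_+K_1\dd z\geq cEr^{\alpha p}$.
\end{proof}

\begin{lem}[Estimate of $I_2$]\label{L-far}
For large $L$ we have $I_2\geq-CEr^\nu$.
\end{lem}

\begin{proof}
The kernel $K_2$ is Lipschitz and vanishes in $B_{\rho/2}\supset B_\delta$, and
$|\nabla K_2(z)|\leq C\rho^{-n-sp-1}(1+|z|)^{-n-sp}$. We change variables, and then
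use $u(\ybar)<u(\xbar)$ and \eqref{tail}:
\begin{align*}
I_2&=\int_{\Rn}\Big[J\big(u(w)-u(\ybar)\big)K_2(w-\ybar)
-J\big(u(w)-u(\xbar)\big)K_2(w-\xbar)\Big]\dd w\\
&\geq\int_{\Rn}J\big(u(w)-u(\xbar)\big)\big[K_2(w-\ybar)-K_2(w-\xbar)\big]\dd w
\geq-Cr\rho^{-n-sp-1}.
\end{align*}
By the choice of $\mu$ and $\nu$, we have
$r\rho^{-n-sp-1}\leq\rho\leq r^{4\nu}\leq Er^\nu$.
\end{proof}

\begin{lem}[Estimate of $\cH$]\label{L-H}
For large $L$ we have $|\cH|\leq CEr^\nu$.
\end{lem}

\begin{proof}
By \eqref{incr}, we may apply Lemma~\ref{L-coer}(i) to $\varphi_1$ at $\xbar$.
Together with \eqref{radial} and $p-1-sp>-1$, it gives
\[
|\xi|^m\leq C\big(1+L^{p-1}r^{\tau+\nu(p-1-sp)}+L^{p-1}r^{\tau-3\nu}\big)
\leq CL^{p-1}r^{\tau-3\nu}.
\]
Next use (H1) with $R=2+64A$. Since $|\xi|\geq cL\geq1$ and $P/L\leq1$,
\[
|\cH|\leq C\big(r|\xi|^m+P|\xi|^{m-1}\big)\leq C(r+P/L)|\xi|^m
\leq C\big(r+(P/L)^q\big)L^{p-1}r^{\tau-3\nu}.
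\]
The claim follows from \eqref{loc}, $L\leq2\Lambda$ and $r\leq r^{4\nu}$.
\end{proof}

\subsection{Proofs of Proposition~\ref{P-main} and Theorem~\ref{T-main}}

\begin{proof}[Proof of Proposition~\ref{P-main}]
We have $f(\xbar)-f(\ybar)\leq Cr^\beta\leq CEr^{\beta-\tau}$. Insert this bound,
\eqref{inner} and Lemmas~\ref{L-near}--\ref{L-H} into \eqref{master}, and divide
by $E$. The result is
\[
r^{\alpha p}\leq C\big(r^\nu+r^{\nu(p-sp)}+r^{\beta-\tau}\big).
\]
By \eqref{alpha} this forces $r\geq c$, which contradicts $r^\gamma\leq4A/L$ when
$L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
If $\gamma=1$, the theorem is contained in Proposition~\ref{P-main}. Otherwise
$\gamma(p-1)=sp+\alpha>sp$. Fix $y\in\bar B_1$ and $N\geq4A$, and suppose that
$u(x)-u(y)-N|x-y|$ has a positive maximum over $\bar B_2$, attained at $x_0$. Then
$0<|x_0-y|\leq\frac12$, and $N|\cdot-\,y|$ touches $u$ from above at $x_0$ with a
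gradient of length $N$. By Proposition~\ref{P-main} we may apply
Lemma~\ref{L-coer}(ii) at $x_0$, and we get $N^m\leq C(1+L^{p-1})$. Choose $N$ so
large that this fails. Then $u(x)-u(y)\leq N|x-y|$ for all $x,y\in\bar B_1$.
\end{proof}

\section{Proof of Theorem~\ref{T-liou}}\label{s-liou}

Theorem~\ref{T-main}, applied to the translates of $u$, shows that $u$ is Lipschitz
on $\Rn$. Suppose that $u$ is not constant. Then there is $\eta>0$ such that, for
all small $\varepsilon>0$, the function
\[
\Phi(x,y)=u(x)-u(y)-\eta|x-y|-\psi(y),\qquad \psi(y)=\varepsilon(1+|y|^2)^{1/2},
\]
attains a maximum $M\geq\eta$ over $\Rn\times\Rn$, at some point $(\xbar,\ybar)$.
Define $h,r,a,b,G,\varphi_1,\varphi_2$ as in Section~\ref{s-main}, now with $L=\eta$
and $\omega(t)=t$, and let $\delta>0$ be a small free parameter. In what follows the
constants may depend on $u$ and $\eta$, but not on $\varepsilon$ or $\delta$. Since
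$u$ is Lipschitz and bounded, we have $c\leq r\leq C$.

Let $T=2\sup|u|$, so that $|a|,|b|\leq T$. By maximality,
$a(z)-b(z)\leq\min\{2T,\varepsilon|z|\}$ for all $z$. For $z\in B_{r/2}(h)$ and
small $\varepsilon$, the computation \eqref{twostep} gives
\[
(b-a)(z)+(b-a)(z+h)\geq\eta-\varepsilon|z|\geq\eta/2 .
\]
We apply both parts of Lemma~\ref{L-J} as in the proof of Lemma~\ref{L-near}, and
then use \eqref{master} with $f=0$, Lemma~\ref{L-ball} and (H1). This yields
\[
c-C\int_{|z|\geq\delta}\min\{1,\varepsilon|z|\}^qK(z)\dd z
\leq\int_{|z|\geq\delta}GK\dd z\leq C\delta^{p-sp}+C\varepsilon .
\]
The integral on the left tends to $0$ as $\varepsilon\to0$, by dominated
convergence. Thus $c\leq C\delta^{p-sp}$ for all small $\delta$, which is
impossible. \qed

\end{document}
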